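\documentclass[aps,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,enumerate}

\begin{document}

\title{Post-Newtonian Limit of Teleparallel Dark Energy with a Rolling Scalar Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the weak-field limit of teleparallel dark energy with a general coupling $F(\phi)T$, keeping the cosmological evolution of the scalar field. The antisymmetric field equations then force a local Lorentz transformation of the vierbein, and the limit is a nonlinear system for three potentials. For spherical bodies we classify its regular solutions and obtain $\gamma$ as a function of distance. At weak coupling, the branch known from linear perturbation theory ends at a small overdensity. A second branch, which linear theory misses, exists at all densities and is screened by a Vainshtein mechanism. We construct this branch for sources of arbitrary shape and prove that the non-Newtonian potential of a total mass $M$ varies by at most $2|\dot G/G|\sqrt{GMd}$ over a distance $d$. The bound is sharp. The post-Newtonian parameters of general relativity are recovered deep inside the screening radius.
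\end{abstract}
\maketitle

\section{Introduction}

In teleparallel gravity the basic variable is the vierbein, and the gravitational field is described by torsion. A particular quadratic scalar $T$ of the torsion differs from the Einstein-Hilbert Lagrangian by a divergence, and so reproduces general relativity (GR)~\cite{AP}. The teleparallel dark energy model~\cite{GLSW} multiplies $T$ by a function of a quintessence field $\phi$. The divergence can then no longer be dropped, and the six Lorentz components of the vierbein acquire their own equations.

Local tests of such a model are usually expressed in the parametrized post-Newtonian (PPN) formalism~\cite{Will}. For a spherical mass, with $c=1$, the metric is
\begin{equation}
ds^2=-\Big(1-\frac{2GM}{r}+2\beta\frac{G^2M^2}{r^2}\Big)dt^2+\Big(1+2\gamma\frac{GM}{r}\Big)d\mathbf r^2 .
\end{equation}
GR has $\beta=\gamma=1$. The Cassini experiment gives $\gamma-1=(2.1\pm2.3)\times10^{-5}$~\cite{Cassini}, and lunar laser ranging gives $\dot G/G=(7.1\pm7.6)\times10^{-14}\,\mathrm{yr}^{-1}$~\cite{LLR}.

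Li, Wu and Geng~\cite{LWG} found that all PPN parameters of teleparallel dark energy have their GR values. Their calculation has been extended to general couplings~\cite{CWW,EH}, to Lagrangians $L(T,X,Y,\phi)$~\cite{FH}, and to teleparallel Horndeski gravity~\cite{BDHS}. These works treat the background scalar as constant in the antisymmetric field equations, and for the coupling $F(\phi)T$ those equations then drop out.

Linear cosmological perturbation theory keeps $\dot\phi$ and reaches a different conclusion~\cite{GW,ACDL}. Well inside the horizon, the ratio of the two metric potentials is
\begin{equation}\label{linear}
\frac1\gamma=1-\frac{\dot\phi^2}{2FH^2},
\end{equation}
where $H$ is the Hubble rate and $F$ is the effective squared Planck mass. This deviation decreases neither at short distances nor at weak coupling. The field of an actual body in a universe with evolving dark energy is therefore not settled by either calculation.

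In this work we derive and solve the nonlinear equations that govern this field. We find two branches of spherical solutions, and for every nonzero coupling at least one exists. Equation~(\ref{linear}) belongs to a branch that cannot support a dense body at weak coupling. On the other branch, the spatial frame is rotated by an angle proportional to the square root of the mass. This branch is screened, and we bound its deviation from GR without any symmetry assumption.

The paper is organized as follows. Section II gives an exact decomposition of the field equations, and Sec.~III takes their weak-field limit. Section IV contains the solutions and the comparison with observations. We conclude in Sec.~V. The longer proofs are in the two appendices.

\section{Teleparallel Gravity}

We use the signature $(-,+,+,+)$ and a real vierbein $e_a{}^\mu$ with vanishing teleparallel spin connection. The derivative $\nabla_\mu$ and all curvatures are those of the Levi-Civita connection. Define
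\begin{equation}\label{C}
C_{\mu\nu\rho}=\eta^{ab}e_{a\nu}\nabla_\mu e_{b\rho}=-C_{\mu\rho\nu},
\qquad J_\nu=C^\mu{}_{\nu\mu}.
\end{equation}
Up to sign and index order, $C$ is the contortion. The torsion scalar is
\begin{equation}\label{T}
T=C_{\mu\nu\rho}C^{\rho\nu\mu}-J_\nu J^\nu=-R-2\nabla_\mu J^\mu .
\end{equation}
We study the action
\begin{equation}
\mathcal S=\int d^4x\,e\Big[-\frac12F(\phi)T-\frac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi)+\mathcal L_M\Big],
\qquad F>0 .
\end{equation}
The model of Refs.~\cite{GLSW,LWG} is $F=\kappa^{-2}+\xi\phi^2$. In this notation the field equations~\cite{HJU} read
\begin{gather}
FG_{\mu\nu}+\big(C_{\mu\nu\rho}+g_{\mu\nu}J_\rho-g_{\mu\rho}J_\nu\big)\nabla^\rho F=\Theta_{\mu\nu},\label{field}\\
\Box\phi-V_\phi-\tfrac12F_\phi T=0 ,\label{scalar}
\end{gather}
where $\Theta_{\mu\nu}$ is the sum of the matter energy momentum tensor and $\partial_\mu\phi\,\partial_\nu\phi-g_{\mu\nu}[\frac12(\partial\phi)^2+V]$.

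Throughout the paper we assume that $F_\phi\ne0$ and that the gradient of $\phi$ is timelike. Let $n^\mu$ be the future unit normal to the surfaces of constant $\phi$, let $h_{ij}$ be their metric, and let $K_{ij}=\nabla_in_j$ be their extrinsic curvature. Here Latin indices refer to an orthonormal frame tangent to the surface, and $\perp$ denotes contraction with $n$. We write $F_n=n^\mu\partial_\mu F$ and introduce two spatial tensors by
\begin{equation}
C_{i\perp j}=k_{ij},\qquad C_{ijk}=\epsilon_{jkl}B_{il}.
\end{equation}
Then $J_\perp=k\equiv k_{ii}$ and $J_j=\epsilon_{jil}B_{il}-C_{\perp j\perp}$. Since $\nabla^\rho F=-F_nn^\rho$, the $(\mu,\perp)$, $(\perp,j)$ and $(i,j)$ components of the second term of Eq.~(\ref{field}) are
\begin{equation}
0,\qquad -F_n\epsilon_{jil}B_{il},\qquad F_n(k_{ij}-kh_{ij}),
\end{equation}
respectively. The sixteen equations (\ref{field}) are thus equivalent to
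\begin{gather}
k_{ij}=k_{ji},\qquad B_{ij}=B_{ji},\label{sym}\\
FG_{\mu\nu}=\Theta_{\mu\nu}-F_n(k_{\mu\nu}-kh_{\mu\nu}),\label{einstein}
\end{gather}
where the last term is purely spatial.

For symmetric spatial tensors we use the bracket
\begin{equation}
[X,Y]=\tfrac12\big(\mathrm{tr}X\,\mathrm{tr}Y-\mathrm{tr}\,XY\big),\qquad [X]=[X,X].
\end{equation}
The quantity $[X]$ is the second elementary symmetric function of the eigenvalues of $X$. Appendix A shows that the constraints (\ref{sym}) imply three exact algebraic identities,
\begin{equation}\label{identities}
T=2[k]-2[B],\qquad {}^{(3)}\!R=2[B]-2[K-k],\qquad [B,K-k]=0 .
\end{equation}
The Gauss equation $G_{\perp\perp}=\frac12{}^{(3)}\!R+[K]$ now turns the $(\perp,\perp)$ component of Eq.~(\ref{einstein}) into
\begin{equation}\label{ham}
2[K,k]-[k]+[B]=\Theta_{\perp\perp}/F .
\end{equation}
The factor $F_n$ has been divided out of the constraints. Equation~(\ref{ham}) therefore holds however weak the coupling is and however slowly the field rolls.

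\section{The Post-Newtonian Approach}

The background is a flat expanding universe with dust of density $\bar\rho$ and a scalar field $\phi_0(t)$, where $\dot\phi_0\neq0$. It has $k_{ij}=K_{ij}=Hh_{ij}$ and $B_{ij}=0$, so that
\begin{equation}\label{background}
\begin{gathered}
3FH^2=\bar\rho+\tfrac12\dot\phi_0^2+V,\qquad
-F(2\dot H+3H^2)-2\dot FH=\tfrac12\dot\phi_0^2-V,\\
\ddot\phi_0+3H\dot\phi_0+V_\phi+3F_\phi H^2=0 .
\end{gathered}
\end{equation}
It will enter only through $H$ and
\begin{equation}
G=\frac1{8\pi F},\qquad
\alpha=\frac{\dot F}{FH}=-\frac{\dot G}{GH},\qquad
\varepsilon=\frac{\dot\phi_0^2}{2FH^2},\qquad
b=\frac{F_\phi H}{\dot\phi_0}=\frac{\alpha}{2\varepsilon}.
\end{equation}
Weak coupling at a fixed rolling speed means small $|b|$.

As usual, $O(n)$ denotes the $n$th power of a typical velocity, and lengths are measured in units of the size $L$ of the system. A spatial derivative preserves the order of a term, while a time derivative raises it by one. The matter density, momentum and stress, divided by $F$, are $O(2)$, $O(3)$ and $O(4)$.

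To retain the background we count the Hubble velocity $HL$ as $O(1)$, as in post-Newtonian cosmology~\cite{SC}, and hold $\alpha$ and $\varepsilon$ fixed. The field is light: $V/F$ and its derivatives with respect to $\phi/\sqrt F$ are $O(2)$. In local coordinates we write
\begin{equation}\label{ansatz}
\begin{gathered}
g_{00}=-1+(\dot H+H^2)r^2-2\Phi+\dots,\qquad g_{0i}=O(3),\qquad g_{ij}=\delta_{ij}+O(2),\\
\phi=\phi_0(t)-\dot\phi_0\,u+\dots,\qquad \Phi=O(2),\qquad u=O(1),\qquad C_{\mu\nu\rho}=O(1).
\end{gathered}
\end{equation}
The last condition is weaker than the assumption $C=O(2)$ of Ref.~\cite{LWG}. It allows a Lorentz transformation of order $O(1)$, which does not show in the metric.

The normal has $n^i=\partial_iu$ at leading order, so $K_{ij}=\partial_i\partial_ju$. By Eqs.~(\ref{curlP}) and (\ref{curlB}) of Appendix A, the symmetric tensors $K-k$ and $B$ are curl-free at $O(1)$. They are therefore Hessians, and we may write
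\begin{equation}
k_{ij}=\partial_i\partial_jw,\qquad B_{ij}=\partial_i\partial_j\psi .
\end{equation}
Here $\nabla w$ is the velocity of the leg $e_0$, and $\nabla\psi$ is the rotation vector of the spatial legs. In the background, $u=w=Hr^2/2$ and $\psi=0$. From now on, a bracket of functions means the bracket of their Hessians.

Let $\delta\rho=\rho-\bar\rho$. At $O(2)$ we have $\Theta_{\perp\perp}/F=3H^2+8\pi G\delta\rho$ and $\Box\phi=-\ddot\phi_0-\dot\phi_0\nabla^2u$. Equations (\ref{scalar}), (\ref{identities}) and (\ref{ham}), together with the background equations, give
\begin{subequations}\label{system}
\begin{align}
2[u,w]-[w]+[\psi]&=3H^2+8\pi G\,\delta\rho,\label{sa}\\
[\psi,u-w]&=0,\label{sb}\\
H(\nabla^2u-3H)+b\big([w]-[\psi]-3H^2\big)&=0 .\label{sc}
\end{align}
\end{subequations}

It remains to find the metric. After the background is subtracted, the $(i,j)$ component of Eq.~(\ref{einstein}) at $O(2)$ is
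\begin{equation}
\delta\,{}^{(3)}\!G_{ij}=-(\delta_{ij}\nabla^2-\partial_i\partial_j)\Psi,
\qquad \Psi\equiv\Phi-\alpha H\big(w-\tfrac12Hr^2\big),
\end{equation}
where the left-hand side is the linearized Einstein tensor of the perturbation of $g_{ij}$. In three dimensions this tensor fixes the perturbation up to a change of spatial coordinates. We may thus take $g_{ij}=(1-\frac12H^2r^2-2\Psi)\delta_{ij}$. With the $(0,0)$ component, we obtain
\begin{equation}\label{metric}
\nabla^2\Psi=4\pi G\,\delta\rho,\qquad
\Phi-\Psi=\alpha H\big(w-\tfrac12Hr^2\big).
\end{equation}

Equations (\ref{system}) and (\ref{metric}) are the weak-field limit of the theory. Appendix A checks the converse: a smooth solution yields fields that satisfy Eqs.~(\ref{scalar}), (\ref{sym}) and (\ref{einstein}) through $O(2)$.

Two consequences are immediate. First, suppose that the vierbein has no $O(1)$ part beyond the Hubble flow, so that $w=Hr^2/2$ and $\psi=0$. Then Eq.~(\ref{sc}) gives $\nabla^2u=3H$, and Eq.~(\ref{sa}) gives $\delta\rho=0$. Any source must therefore excite the Lorentz components at $O(1)$.

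Second, linearization about the background gives $\delta u=\Psi/H$ and $\delta w=-\delta u/(2b)$. Hence $\Phi=(1-\varepsilon)\Psi$, which reproduces the known result (\ref{linear}). The potential $\psi$ is absent from the linearized equations.

\section{The Post-Newtonian Limit with a Rolling Scalar Field}

\subsection{Spherical bodies}

Consider a smooth spherical overdensity $\delta\rho\geq0$ of finite mass. Let $M(r)$ be the excess mass inside the radius $r$, and define
\begin{equation}
\mu=\frac{2GM(r)}{H^2r^3},\qquad x=\frac{w'}{Hr},\qquad y=\frac{u'}{Hr},\qquad z=\frac{\psi'}{Hr},
\end{equation}
where a prime denotes $\partial_r$. The function $\mu>0$ is the mean enclosed overdensity in units of the critical density. We assume $\mu'<0$ for $r>0$, as holds for a body whose density decreases outwards. We call a solution regular if $u$, $w$ and $\psi$ are radial $C^2$ functions on $\mathbb R^3$ and $(x,y,z)\to(1,1,0)$ at infinity.

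For radial functions, $[u,w]=(ru'w')'/r^2$. Integrating Eq.~(\ref{system}) from the center gives
\begin{equation}\label{algebraic}
2xy-x^2+z^2=1+\mu,\qquad z(y-x)=0,\qquad y-1+b(x^2-z^2-1)=0 .
\end{equation}
We define $\gamma(r)=\Psi'/\Phi'$, which agrees with the PPN parameter when it is constant. By Eq.~(\ref{metric}),
\begin{equation}\label{gamma}
\frac1\gamma-1=\frac{2\alpha(x-1)}{\mu}.
\end{equation}
We call a solution \emph{boosted} if $z\equiv0$ and \emph{aligned} if $x\equiv y$. In the second case $e_0$ is normal to the surfaces of constant $\phi$. The radial boost and rotation are those of the general spherical vierbein~\cite{HJKP}. The two cases are inhomogeneous analogues of the vector and axial vierbeins of curved cosmologies~\cite{Hohmann}.

For an aligned solution, put $\zeta=x-1$ and $A=1+1/(4b)$. Equation~(\ref{algebraic}) becomes
\begin{equation}\label{aligned}
\mu=2\zeta(\zeta+2A),\qquad z^2=\zeta\,(\zeta+2+1/b).
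\end{equation}
Since $\mu>0$, the function $\zeta$ has a fixed sign, and it tends to zero at infinity. For $A\neq0$ this selects the root
\begin{equation}\label{zeta}
\zeta=\mathrm{sgn}(A)\Big(\sqrt{A^2+\mu/2}-|A|\Big).
\end{equation}
Reality of $z$ at large $r$ requires $A(2+1/b)\geq0$, that is, $(4b+1)(2b+1)\geq0$. When this holds, $z^2>0$ everywhere and the solution is smooth. For $A=0$, reality selects $\zeta=-\sqrt{\mu/2}$, which again gives a smooth solution.

A regular solution cannot change branch. At a boundary point $r_0>0$ of the set where $z\neq0$, Eq.~(\ref{aligned}) and its first derivative still hold, with $z=0$ and $\zeta\neq0$. Then $0=(z^2)'=\zeta\zeta'$, so $\mu'(r_0)=0$, contrary to our assumption.

For a boosted solution, eliminating $y$ gives
\begin{equation}\label{cubic}
\mu=Q(x)\equiv-(x-1)^2-2bx(x^2-1).
\end{equation}
Because $\mu'\ne0$, the derivative $Q_x$ cannot vanish along the solution for $r>0$. At infinity, $Q_x(1)=-4b$. If $b<0$, the solution therefore lies in $x>1$, where
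\begin{equation}
\tfrac12Q_x=|b|(3x^2-1)-(x-1).
\end{equation}
On $x\geq1$, the ratio $(x-1)/(3x^2-1)$ is largest at $x_c=1+\sqrt{2/3}$, where it equals
\begin{equation}
b_c=\frac{3-\sqrt6}{6}\simeq0.092 .
\end{equation}
For $b<-b_c$, the map $Q:[1,\infty)\to[0,\infty)$ has a smooth inverse. For $-b_c\leq b<0$, the solution cannot pass $x_c$. Since $Q$ increases with $|b|$, it is then bounded by its value at $b=-b_c$ and $x=x_c$, which is $(2\sqrt6-4)/9<1/10$. Finally, for $b>0$ the solution lies in $0<x<1$, because $Q(0)=-1$. There $Q\leq2bx(1-x^2)<b$.

We have thus classified all regular solutions, up to additive constants in the potentials.
\begin{enumerate}[(i)]
\item Every regular solution is aligned or boosted.
\item An aligned solution exists if and only if $b\geq-1/4$ or $b\leq-1/2$. It is unique up to the reflection $\psi\to-\psi$, which leaves the metric unchanged.
\item For $b<-b_c$, there is exactly one boosted solution. For $b\geq-b_c$, there is none once $\mu(0)>\max(1/10,b)$.
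\end{enumerate}
Since $b_c<1/4$, a regular solution exists for every $b\neq0$.

On the aligned branch with $A\neq0$, Eqs.~(\ref{gamma}) and (\ref{zeta}) give, outside the body,
\begin{equation}\label{main}
\frac1{\gamma(r)}=1+\frac{2q}{1+\sqrt{1+(r_V/r)^3}},\qquad
q=\frac{\alpha^2}{\varepsilon+2\alpha},\qquad
r_V^3=\frac{GM}{A^2H^2}.
\end{equation}
Thus $\gamma\to1/(1+q)$ far away, while $\gamma\to1$ for $r\ll r_V$. This is Vainshtein screening~\cite{Vainshtein,KKY}, although the action has no derivative self-interaction of $\phi$. Since $|\zeta|\leq\sqrt{\mu/2}$, every aligned solution obeys
\begin{equation}\label{gammabound}
\Big|\frac1{\gamma(r)}-1\Big|\leq\Big|\frac{\dot G}{G}\Big|\sqrt{\frac{r^3}{GM(r)}}
\end{equation}
at all radii. For $b>-1/4$, the rotation angle far away is given by $\psi'^2\simeq\frac{2b+1}{4b+1}\frac{2GM}{r}$. It scales as $\sqrt M$, which explains why an expansion in powers of the source misses this branch.

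On the boosted branch, $1/\gamma\to1-\varepsilon$ far away, in agreement with Eq.~(\ref{linear}). For $b<-b_c$ and large $\mu$ outside the body, Eq.~(\ref{cubic}) gives
\begin{equation}
w'\simeq\Big(\frac{GMH}{|b|}\Big)^{1/3},\qquad
\Phi'-\Psi'\simeq\alpha Hw',\qquad u'\simeq\frac{GM}{rw'} .
\end{equation}
The extra acceleration is constant, so this branch is also screened. However, the weak-field condition $u'\ll1$ restricts it to $r\gg(|b|G^2M^2/H)^{1/3}$, which is about $0.4|b|^{1/3}$ AU for the Sun. The aligned branch has $|u'-Hr|\leq\sqrt{GM(r)/r}$, and this condition holds down to the center of the Sun.

\subsection{Sources of arbitrary shape}

We now drop spherical symmetry and take $b>-1/4$, or equivalently $\varepsilon+2\alpha>0$. This range contains weak couplings of either sign, and in it $A$ has the sign of $\alpha$. Put
\begin{equation}
u=w=\tfrac12Hr^2+\mathrm{sgn}(A)\,v,\qquad a=|A|H .
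\end{equation}
Equation~(\ref{sb}) holds identically. Using $[w]=3H^2+2H\,\mathrm{sgn}(A)\nabla^2v+[v]$, the other two equations separate into
\begin{align}
2a\nabla^2v+[v]&=4\pi G\,\delta\rho,\label{veq}\\
[\psi]&=4\pi G\,\delta\rho+\frac{2a}{1+4b}\nabla^2v .\label{psieq}
\end{align}
The metric follows from
\begin{equation}
\nabla^2\Psi=4\pi G\,\delta\rho,\qquad \Phi=\Psi+|\dot G/G|\,v .
\end{equation}

Equation~(\ref{veq}) is the static equation of the cubic Galileon~\cite{NR}. Equation~(\ref{psieq}) has no counterpart in that theory, and it must be solvable for a vierbein to exist. The reason it is solvable is a sign property. Equation~(\ref{veq}) can be written as $[\frac12ar^2+v]=3a^2+4\pi G\delta\rho$. For a positive source and decaying $v$, the inequality $(\mathrm{tr}X)^2\geq3[X]$ forces $\nabla^2v>0$. The right-hand side of Eq.~(\ref{psieq}) is then positive, which makes that equation elliptic.

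Precisely, let $\delta\rho$ be smooth and positive on $\mathbb R^3$, with $j$th derivatives bounded by a multiple of $r^{-4-j}$ at infinity for each $j\geq0$. It may describe any number of bodies in an arbitrarily dilute medium. Let $M$ be its total mass. Appendix B proves the following statements.
\begin{enumerate}[(a)]
\item Equation~(\ref{veq}) has exactly one $C^2$ solution that tends to zero at infinity, and this solution is smooth. Equation~(\ref{psieq}) has a smooth solution with $\nabla\psi\to0$ at infinity.
\item The difference $\Phi-\Psi$ is the Newtonian potential of a positive density of total mass $qM$. Hence $\Psi/\Phi\to1/(1+q)$ at infinity, whatever the shape of the source.
\item For any two points at a distance $d$,
\begin{equation}\label{holder}
|v(\mathbf r_1)-v(\mathbf r_2)|\leq\int_0^d\Big(\sqrt{a^2r^2+GM/r}-ar\Big)dr\leq2\sqrt{GMd}.
\end{equation}
The first bound is approached as the source concentrates at one of the two points, and the second as $d/r_V\to0$.
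\item If the density has a scale height of at least $\ell$, in the sense that $|\nabla\delta\rho|\leq\delta\rho/\ell$ and $|\nabla^2\delta\rho|\leq\delta\rho/\ell^2$, then everywhere
\begin{equation}\label{derivatives}
|\nabla v|\leq8\sqrt{GM/\ell}+a\ell,\qquad
|\partial^2v|\leq45\sqrt{GM/\ell^3}+10a ,
\end{equation}
where $\partial^2v$ is the Hessian.
\end{enumerate}
By (c), the non-Newtonian potential varies by at most $2|\dot G/G|\sqrt{GMd}$. In this sense no arrangement of matter is screened less well than a point mass.

\subsection{The PPN parameters}

On the aligned branch we can choose $e_0=n$ exactly. Then $k=K$ is automatically symmetric, and the symmetry of $B$ says that the three spatial legs are divergence-free on each surface of constant $\phi$. Equation~(\ref{einstein}) becomes
\begin{equation}\label{exact}
G_{\mu\nu}=\frac{\Theta_{\mu\nu}}F-\frac{F_n}{F}\big(K_{\mu\nu}-Kh_{\mu\nu}\big),
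\end{equation}
in which the rotation of the vierbein does not appear.

The Solar System corresponds to very small $H$ at a fixed source. Linear theory gives $\delta u=\Psi/H$, so $K_{ij}$ diverges in this limit and compensates the small factors of $H$. In contrast, the bound (\ref{derivatives}) is uniform as $a\to0$. For fixed $\alpha$ and $\varepsilon$ with $b>-1/4$, it shows that $K_{ij}=H\delta_{ij}\pm\partial_i\partial_jv$ remains $O(1)$.

Now let $HL$ be $O(4)$ or smaller. The last term of Eq.~(\ref{exact}) is $O(5)$, and the scalar part of $\Theta_{\mu\nu}/F$ is $O(8)$. The relative variation of $F$ is $O(5)$ across the system and $O(3)$ over a dynamical time. It therefore changes the matter term only at $O(5)$. Through $O(4)$, Eq.~(\ref{exact}) is Einstein's equation with $G=1/(8\pi F)$. By the usual post-Newtonian order counting,
\begin{equation}
\beta=\gamma=1,
\end{equation}
and the other eight PPN parameters vanish. These are the values of Ref.~\cite{LWG}, but they arise from a different vierbein, whose perturbation is $O(1)$ rather than $O(2)$.

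The secular drift of $G$ is not screened, as is familiar from scalar-tensor theories~\cite{BDE}. Lunar laser ranging gives $|\dot G/G|<2.3\times10^{-13}\,\mathrm{yr}^{-1}$ at two standard deviations. Treating the Solar System as isolated, Eq.~(\ref{gammabound}) then yields
\begin{equation}
|\gamma-1|<4\times10^{-14}\,(r/\mathrm{AU})^{3/2}
\end{equation}
at planetary distances, far below the Cassini limit. Including the planets and any asphericity, Eq.~(\ref{holder}) limits the variation of $\Phi-\Psi$ over $100$ AU to less than $10^{-20}$.

The same measurement selects the branch. With $H\simeq7\times10^{-11}\,\mathrm{yr}^{-1}$, it gives $|\alpha|<3.3\times10^{-3}$. Suppose that $\varepsilon\geq0.02$, so that the kinetic energy of the field is at least about $0.7\%$ of the critical density. Then $|b|<b_c$. By (iii), a regular spherical body whose central overdensity exceeds a tenth of the critical density must be aligned. Its far field has $1/\gamma=1+q$ with $0<q<10^{-3}$, whereas Eq.~(\ref{linear}) would give $1/\gamma\leq0.98$.

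\section{Conclusions}

We have obtained the weak-field limit of teleparallel dark energy without freezing the scalar field. The antisymmetric field equations lead to the exact relation (\ref{ham}), which ties the torsion and the slicing to the energy density at any nonzero coupling. The limit is consequently the nonlinear system (\ref{system}).

For spherical bodies with outwardly decreasing density we have found all regular solutions. For $\varepsilon+2\alpha>0$ we have constructed the aligned solution for positive sources of any shape, with a sharp bound on its deviation from Newtonian gravity. The PPN values of Ref.~\cite{LWG} and the linear result of Refs.~\cite{GW,ACDL} both appear as limits. The former hold deep inside $r_V$, and Eq.~(\ref{main}) gives $\gamma$ at larger distances. The latter is the far field of a branch that, at weak coupling, cannot support a dense spherical body.

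The reduction to Eq.~(\ref{system}) and the PPN values are asymptotic statements in the usual post-Newtonian sense. We have not proved convergence to exact solutions or dynamical stability. We also leave open nonspherical sources with $b\leq-1/4$, nonspherical solutions that are not aligned, and solutions in which the gradient of $\phi$ becomes spacelike.

\section*{Appendix A}

We prove Eq.~(\ref{identities}), assuming that $k$ and $B$ are symmetric. Then $J_j=-C_{\perp j\perp}$, and
\begin{align}
J_\nu J^\nu&=-k^2+C_{\perp j\perp}C_{\perp j\perp},\\
C_{\mu\nu\rho}C^{\rho\nu\mu}&=-k_{ij}k_{ij}+C_{\perp j\perp}C_{\perp j\perp}+2k_{ij}C_{\perp ji}+B_{ij}B_{ij}-(\mathrm{tr}B)^2 .
\end{align}
The term $k_{ij}C_{\perp ji}$ vanishes by symmetry, so Eq.~(\ref{T}) gives $T=2[k]-2[B]$.

Next, write any constant linear combination of the legs as $e=Nn+E$, with $E$ tangent to the surface. Equation~(\ref{C}) gives $\nabla_\mu e_\rho=e^\nu C_{\mu\nu\rho}$. With $P=K-k$ and $D_i$ the derivative of $h_{ij}$, its projections are
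\begin{equation}\label{transport}
D_iN=-P_{ij}E_j,\qquad D_iE_k=-NP_{ik}+\epsilon_{jkl}E_jB_{il}.
\end{equation}
At any given point, $N$ and $E$ can be chosen freely. The coefficient of $E_q$ in $\epsilon_{mir}D_mD_iN=0$ yields
\begin{equation}\label{curlP}
\epsilon_{mir}\big(D_mP_{iq}+\epsilon_{qjl}P_{ij}B_{ml}\big)=0 .
\end{equation}
Similarly, we use $D_kE_k=-N\,\mathrm{tr}P$ in the Ricci identity $D_kD_iE_k-D_iD_kE_k={}^{(3)}\!R_{iq}E_q$. The coefficient of $E_q$ is
\begin{equation}\label{curlB}
{}^{(3)}\!R_{iq}=\epsilon_{qkl}D_kB_{il}+(P^2-P\,\mathrm{tr}P)_{iq}-(B^2-B\,\mathrm{tr}B)_{iq}.
\end{equation}
The curl of a symmetric tensor is traceless. Contracting $r$ with $q$ in Eq.~(\ref{curlP}) therefore gives $[P,B]=0$, and the trace of Eq.~(\ref{curlB}) gives ${}^{(3)}\!R=2[B]-2[P]$. This completes Eq.~(\ref{identities}). Under the counting (\ref{ansatz}), the Ricci tensor and all the quadratic terms are $O(2)$. Hence $P$ and $B$ are curl-free at $O(1)$, as used in Sec.~III.

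For the converse, take a smooth solution of Eqs.~(\ref{system}) and (\ref{metric}). Boost the diagonal vierbein of its metric by $\nabla w$ and rotate it by $\nabla\psi$. Equations (\ref{scalar}) and (\ref{einstein}) hold through $O(2)$ by construction, while the antisymmetric parts of $P$ and $B$ are $O(2)$.

If these parts are kept in the calculation above, the two traced identities acquire the terms $D_m(\epsilon_{miq}P_{iq})$ and $-2D_i(\epsilon_{ikl}B_{kl})$, respectively. All other new terms are $O(3)$. Equations (\ref{sa}) and (\ref{sb}) thus state that the vectors $\epsilon_{miq}P_{iq}$ and $\epsilon_{ikl}B_{kl}$ are divergence-free at $O(2)$, so both are curls. A further boost and rotation of order $O(2)$ shift these vectors by arbitrary curls and can remove them. The constraints (\ref{sym}) then hold through $O(2)$, and the other equations are unaffected at this order.

\section*{Appendix B}

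We prove statements (a)--(d). In this appendix $O(\cdot)$ has its ordinary meaning. A function $W$ is called admissible if $\nabla^2W>0$ and $[W]>0$. We use the following results on the equation $[W]=\sigma$ in three dimensions, with $\sigma$ smooth and positive.
\begin{enumerate}[1.]
\item The cone of matrices with $\mathrm{tr}X>0$ and $[X]>0$ is convex and is preserved by adding a positive semidefinite matrix. On it, $[X]$ is increasing and $[X]^{1/2}$ is concave. Admissible functions obey the comparison principle. On a ball, the problem with constant boundary data has a unique smooth admissible solution~\cite{CNS}.
\item In the interior of a ball, the gradient of an admissible solution is bounded in terms of $\sup|W|$ and the Lipschitz norm of $\sqrt\sigma$~\cite{CW}.
\item In the interior, its Hessian is bounded in terms of $\|W\|_{C^1}$, $\|\sigma\|_{C^2}$ and $\sup\sigma^{-1}$~\cite{Qiu}. Higher derivatives are then bounded by the Evans-Krylov and Schauder estimates~\cite{GT}.
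\end{enumerate}
Entire solutions with quadratic growth are known in greater generality~\cite{WB}. We include the short construction because we need its decay estimates.

\emph{Existence and uniqueness of $v$.} Put $f=4\pi G\delta\rho$, $W=\frac12ar^2+v$ and $\sigma=3a^2+f$, so that Eq.~(\ref{veq}) is $[W]=\sigma$. For a bounded function $m(r)\geq0$, define
\begin{equation}
\Gamma_m(r)=-\int_r^\infty\Big(\sqrt{a^2t^2+m(t)/t}-at\Big)dt .
\end{equation}
It is $O(1/r)$ at infinity and satisfies $[\frac12ar^2+\Gamma_m]=3a^2+m'/r^2$. Choose $m(0)=0$ and $m'/r^2=c(1+r^2)^{-2}\geq f$.

Let $v_R$ be the solution on the ball of radius $R$ that vanishes on the boundary and has admissible $W$. Comparison gives $\Gamma_m\leq v_R\leq0$. By the interior estimates, a subsequence converges as $R\to\infty$ to a smooth solution $v=O(1/r)$.

For any $C^2$ solution, $(\nabla^2W)^2\geq3\sigma>9a^2$. Thus either $\nabla^2v>0$ everywhere or $\nabla^2v<-6a$ everywhere, which is the branch argument of Ref.~\cite{NR}. The second case is impossible for bounded $v$, as spherical averaging shows. Every decaying solution therefore has admissible $W$, and comparison on large balls gives uniqueness.

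\emph{Decay and total mass.} For large $\tau=|\mathbf r_0|/2$, consider $\tilde v(\mathbf r)=\tau^{-2}v(\mathbf r_0+\tau\mathbf r)$ on the unit ball. It is $O(\tau^{-3})$ and solves Eq.~(\ref{veq}) with a source $\tilde f$ that is $O(\tau^{-4})$ in every $C^j$ norm. The interior estimates bound its derivatives uniformly in $\tau$. We may then regard
\begin{equation}
\Big(2a\delta_{ij}+\tfrac12(\delta_{ij}\nabla^2\tilde v-\partial_i\partial_j\tilde v)\Big)\partial_i\partial_j\tilde v=\tilde f
\end{equation}
as a linear equation. By admissibility its coefficient matrix is at least $a\delta_{ij}$. The Schauder estimates give $\partial^jv=O(r^{-1-j})$.

It follows that $2a\nabla^2v=f-[v]$ obeys the same decay bounds as $f$. Moreover,
\begin{equation}
[v]=\tfrac12\partial_i\big(\partial_iv\,\nabla^2v-\partial_jv\,\partial_i\partial_jv\big)
\end{equation}
integrates to zero. Hence $\int\nabla^2v\,d^3r=2\pi GM/a$. Since $v$ decays, it is the Newtonian potential of its Laplacian, and
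\begin{equation}\label{asymptotic}
v=-\frac{GM}{2ar}+o(1/r).
\end{equation}
The identity $|\dot G/G|/(2a)=|\alpha|/(2|A|)=q$ now proves (b).

\emph{The sharp bound.} We compare $v$ with a point-mass solution, adapting the argument for H\"older continuity of Trudinger and Wang~\cite{TW}. Take a constant $m>GM$. The function $v(\mathbf r)-\Gamma_m(|\mathbf r-\mathbf r_2|)$ is continuous and tends to zero at infinity. By Eq.~(\ref{asymptotic}) it is positive far away, so it attains a global maximum.

At a maximum other than $\mathbf r_2$ we would have $\partial^2v\leq\partial^2\Gamma_m$. Monotonicity of the bracket would give $3a^2+f\leq3a^2$, which is false. The maximum is therefore at $\mathbf r_2$, and
\begin{equation}
v(\mathbf r_1)-v(\mathbf r_2)\leq\Gamma_m(d)-\Gamma_m(0).
\end{equation}
Letting $m\to GM$ and exchanging the two points proves Eq.~(\ref{holder}). For a spherical source centered at $\mathbf r_2$, we have $v=\Gamma_m$ with $m(r)=GM(r)$. Dominated convergence shows that equality is approached as the source shrinks. This proves (c).

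\emph{Existence of $\psi$.} Let $\sigma_\psi$ be the right-hand side of Eq.~(\ref{psieq}). It is smooth and positive, with $\partial^j\sigma_\psi=O(r^{-4-j})$. Let $\psi_R$ be the admissible solution on the ball of radius $R$ with zero boundary values. Choose $m(0)=0$ and $m'/r^2=c(1+r^2)^{-2}\geq\sigma_\psi$, and put $\bar m=m(\infty)$. Comparison with the radial function of slope $\sqrt{m(r)/r}$, together with subharmonicity, gives
\begin{equation}
-2\sqrt{\bar mR}\leq\psi_R\leq0 .
\end{equation}

For $|\mathbf r_2|<R/2$, the function $\psi_R(\mathbf r_2)+\sqrt{8\bar m|\mathbf r-\mathbf r_2|}$ has zero bracket away from $\mathbf r_2$. It is at least $\psi_R$ at $\mathbf r_2$ and on the sphere $|\mathbf r-\mathbf r_2|=R/2$. The maximum argument just used shows that it is at least $\psi_R$ in between. Hence
\begin{equation}
|\psi_R(\mathbf r_1)-\psi_R(\mathbf r_2)|\leq\sqrt{8\bar m|\mathbf r_1-\mathbf r_2|}
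\qquad\text{for }|\mathbf r_1|,|\mathbf r_2|<R/4 .
\end{equation}
By the interior estimates, a subsequence of $\psi_R-\psi_R(0)$ converges to a smooth solution $\psi=O(r^{1/2})$.

The rescaled function $\tau^{-1/2}\psi(\mathbf r_0+\tau\mathbf r)$ is bounded on the unit ball. Its source $\tau^3\sigma_\psi$ is nonnegative and bounded in $C^2$, so the square root of the source is uniformly Lipschitz on a smaller ball. The gradient estimate gives $\nabla\psi=O(r^{-1/2})$, which completes (a).

\emph{Derivative bounds.} Put $s=\nabla^2v>0$, $S=s+3a$, $N_1=\sup|\nabla v|$ and $N_2=\sup|\partial^2v|$. Both suprema are finite by the decay estimates. The linearized operator is $\mathcal L=(S\delta_{ij}-\partial_i\partial_jW)\partial_i\partial_j$. If $\lambda_i$ are the eigenvalues of $\partial^2W$, then
\begin{equation}
S(S-\lambda_1)-\sigma=\lambda_2^2+\lambda_2\lambda_3+\lambda_3^2\geq0 ,
\end{equation}
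so the coefficient matrix of $\mathcal L$ is at least $(\sigma/S)\delta_{ij}$. Differentiating the equation once gives $\mathcal L\,\partial_kv=\partial_kf$. With $|\partial^2v|^2\geq s^2/3$, this implies
\begin{equation}
\mathcal L|\nabla v|^2\geq-\frac{2N_1\sigma}{\ell}+\frac{2\sigma s^2}{3S}.
\end{equation}
Differentiating twice and using the concavity of $[X]^{1/2}$ gives
\begin{equation}
\mathcal Ls\geq\nabla^2f-\frac{|\nabla f|^2}{2\sigma}\geq-\frac{3\sigma}{2\ell^2}.
\end{equation}

The function $s+|\nabla v|^2/(N_1\ell)$ is positive and decays, so it attains a maximum. At that point the last two inequalities give $s^2/S\leq21N_1/(4\ell)$. Since $s^2/S\geq s-3a$, we obtain $s\leq3a+25N_1/(4\ell)$ everywhere. Equation~(\ref{veq}) also gives $|\partial^2v|^2=s^2+4as-2f\leq(s+2a)^2$. Thus
\begin{equation}\label{N2}
N_2\leq5a+\frac{25N_1}{4\ell}.
\end{equation}
On the other hand, a central difference with step $h$, combined with Eq.~(\ref{holder}), gives
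\begin{equation}
N_1\leq\sqrt{2GM/h}+\tfrac12hN_2 .
\end{equation}
Choosing $h=4\ell/25$ and using Eq.~(\ref{N2}), we find $N_1\leq\sqrt{50GM/\ell}+4a\ell/5$. Substituting this back into Eq.~(\ref{N2}) proves (d).

\end{document}
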